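\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KGs}{KG(n,k)_{\vec{s}-\textit{stab}}}

\begin{document}

\begin{frontmatter}

\title{A short proof that the neighborhood complex of the $\vec{s}$-stable Kneser graph is a homotopy sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vec{s}=(s_1,\ldots,s_k)$, where $s_i\geq 2$ for $i<k$ and $s_k\in\{1,2\}$. Daneshpajouh and Oszt\'enyi proved that the neighborhood complex of the $\vec{s}$-stable Kneser graph on $[n]$ has the homotopy type of a sphere of dimension $n-\sum_{i<k}s_i-2$, whenever this number is non-negative. Their theorem contains that of Bj\"orner and de Longueville on Schrijver graphs and that of Oszt\'enyi on almost $s$-stable Kneser graphs.

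We give a short proof of the full theorem, which treats both values of $s_k$ at once and needs neither Hom-complexes nor discrete Morse theory. The neighborhood complex is the union of a subcomplex and its nerve. A single exchange argument shows that these are contractible, and their intersection is exactly the neighborhood complex of a graph of the same kind on $[n-1]$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and we list the elements of a $k$-set $A$ of integers as $A(1)<\cdots<A(k)$. The Kneser graph $KG(n,k)$ has the $k$-subsets of $[n]$ as vertices, with an edge between any two disjoint ones. Such a subset is \emph{almost $s$-stable} if its elements are at distance at least $s$ from each other, and \emph{$s$-stable} if this remains true when $[n]$ is viewed as a cycle. The (almost) $s$-stable sets induce the \emph{(almost) $s$-stable Kneser graph}. The faces of the \emph{neighborhood complex} $\N(G)$ of a graph $G$ are the sets of vertices that have a common neighbor.

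\subsection{History and motivation}

Lov\'asz~\cite{Lovasz} introduced the neighborhood complex in 1978 to prove Kneser's conjecture that $\chi(KG(n,k))=n-2k+2$ for $n\geq 2k$. Schrijver~\cite{Schrijver} then showed that the $2$-stable Kneser graph, now called the Schrijver graph, already needs this many colors. Bj\"orner and de Longueville~\cite{BL} proved that its neighborhood complex is homotopy equivalent to $\mathbb{S}^{n-2k}$, and Schultz~\cite{Schultz} later gave an equivariant refinement.

Meunier~\cite{Meunier} conjectured that the $s$-stable Kneser graph has chromatic number $n-s(k-1)$ for all $s\geq2$ and $n\geq sk$. P.~Chen proved this for even $s$~\cite{Chen15}, and obtained the same formula for almost $s$-stable Kneser graphs~\cite{Chen17}. Oszt\'enyi~\cite{Osz} showed that the neighborhood complexes of the latter graphs are again homotopy spheres. Daneshpajouh and Oszt\'enyi~\cite{DO} unified the two sphere theorems by letting the required gap depend on its position. The resulting graphs have since been used in work on stable Kneser hypergraphs~\cite{Dan} and on the case $s=3$ of Meunier's conjecture~\cite{CPZ}.

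\subsection{Aims and objectives}

Let $\vec{s}=(s_1,\ldots,s_k)$ be a vector of positive integers. Following~\cite{DO}, call a $k$-set $A\subseteq[n]$ \emph{$\vec{s}$-stable} if
\[
A(i+1)-A(i)\geq s_i\quad(1\leq i<k)\qquad\text{and}\qquad A(k)-A(1)\leq n-s_k .
\]
These sets induce the subgraph $\KGs$ of $KG(n,k)$. Our aim is a short proof of the main theorem of~\cite{DO}.

\begin{theorem}[Daneshpajouh and Oszt\'enyi]\label{main}
Suppose that $k\geq2$, that $s_1,\ldots,s_{k-1}\geq2$ and $s_k\in\{1,2\}$, and that $n\geq d+2$, where $d=s_1+\cdots+s_{k-1}$. Then
\[
\N\left(\KGs\right)\simeq\mathbb{S}^{\,n-d-2}.
\]
\end{theorem}

As in~\cite{DO}, the chromatic number follows.

\begin{theorem}[Daneshpajouh and Oszt\'enyi]\label{chromatic}
Under the same hypotheses, $\chi\left(\KGs\right)=n-d$.
\end{theorem}

The only earlier proof of Theorem~\ref{main} in full that we know of is the original one, which we describe from its arXiv version. It has three stages. The neighborhood complex is first replaced, by way of a Hom-complex, with a poset of pairs of sets. The case $s_k=1$ is then settled by induction on $n$, where the inductive step applies four poset operators in each of $k$ rounds. Finally, the case $s_k=2$ is reduced to the case $s_k=1$ by six discrete Morse matchings.

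Several ingredients of our proof come from earlier work. The plan of covering the complex by two contractible subcomplexes and passing to a suspension is due to Bj\"orner and de Longueville~\cite{BL}. So is the device, for Schrijver graphs, of taking neighborhoods in lexicographic order with a shifted set as a cone point; Lemma~\ref{contractible} is an adaptation of it. The suspension argument and the nerve theorem also appear in~\cite{Osz}, and the poset in~\cite{DO} is split according to the element $n$ when $s_k=1$.

What we add is a choice of cover, made in the neighborhood complex itself, with two properties. First, one piece is the nerve of the other, so only one of them has to be contracted. Second, the intersection of the pieces is \emph{equal} to the neighborhood complex for $(s_1,\ldots,s_{k-1},1)$ on $[n-1]$, whether $s_k$ is $1$ or $2$. Thus no change of model is needed, and the two values of $s_k$ never have to be compared.

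\subsection{Organization of the paper}

Section~\ref{prelim} recalls two standard topological facts and sets up the notation. Theorem~\ref{main} is proved in Section~\ref{proof}, and Theorem~\ref{chromatic} in Section~\ref{color}.

\section{Preliminaries, tools, and presentation}\label{prelim}

All complexes are finite simplicial complexes, and we count the empty set as a face. Contractible complexes are non-empty, that is, they have a vertex. We write $\Sigma$ for suspension, with the usual convention that the suspension of the empty space is $\mathbb{S}^0$.

\begin{lemma}\label{susp}
If two subcomplexes $\C$ and $\D$ of a complex are contractible, then $\C\cup\D\simeq\Sigma(\C\cap\D)$. In particular, if $\C\cap\D$ is contractible too, then so is $\C\cup\D$.
\end{lemma}

\begin{proof}
This is clear if $\C\cap\D$ is empty. Otherwise, let $M$ be $\D$ with a cone $T$ attached along $\C\cap\D$. Taking the quotient by a contractible subcomplex preserves the homotopy type~\cite[Proposition~0.17]{Hatcher}, so
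\[
\C\cup\D\;\simeq\;(\C\cup\D)/\C\;\cong\;M/T\;\simeq\;M\;\simeq\;M/\D\;\cong\;\Sigma(\C\cap\D).\qedhere
\]
\end{proof}

For finite non-empty families of sets $\X$ and $\Y$, define the complex
\[
\N(\X,\Y)=\{F\subseteq\X:\ \text{some } B\in\Y \text{ is disjoint from every member of } F\}.
\]
The following symmetry goes back to Dowker~\cite{Dowker}.

\begin{lemma}\label{dowker}
$\N(\X,\Y)\simeq\N(\Y,\X)$.
\end{lemma}

\begin{proof}
The nerve theorem~\cite[Theorem~10.6]{Bjorner} says that if a complex is covered by subcomplexes all of whose non-empty intersections are contractible, then it is homotopy equivalent to the nerve of the cover. Cover $\N(\X,\Y)$ by the full simplices on the sets $\{A\in\X:A\cap B=\emptyset\}$, one for each $B\in\Y$. Their non-empty intersections are simplices, and the nerve is $\N(\Y,\X)$ by definition.
\end{proof}

From now on the hypotheses of Theorem~\ref{main} are in force. Let $\V$ be the vertex set of $\KGs$, so that the complex to be studied is $\N(\V,\V)$. Let $\Ll$ be the family of all $k$-sets $B\subseteq[n-1]$ with $B(i+1)-B(i)\geq s_i$ for $1\leq i<k$. It is the vertex set of $KG(n-1,k)_{(s_1,\ldots,s_{k-1},1)-\textit{stab}}$. It contains $\{1,1+s_1,\ldots,1+d\}$, and this is its only member when $n=d+2$.

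Write $B^+=\{b+1:b\in B\}$. Every $B\in\Ll$ satisfies $B(k)-B(1)\leq n-2\leq n-s_k$, so both $B$ and $B^+$ are $\vec{s}$-stable. Hence
\begin{equation}\label{facts}
\Ll=\{A\in\V:n\notin A\}\qquad\text{and}\qquad B^+\in\V\ \text{ for every } B\in\Ll .
\end{equation}
This is the only use we make of the hypothesis on $s_k$.

\section{The proof of the main theorem}\label{proof}

\begin{lemma}\label{contractible}
The complex $\N(\V,\Ll)$ is contractible.
\end{lemma}

\begin{proof}
For $B\in\Ll$, let $\Delta_B$ be the full simplex on $\{A\in\V:A\cap B=\emptyset\}$. Since $B$ contains no two consecutive integers, \eqref{facts} shows that $B^+$ is a vertex of $\Delta_B$. We build $\N(\V,\Ll)=\bigcup_{B\in\Ll}\Delta_B$ by adding these simplices one at a time, in the lexicographic order $\prec$ of $\Ll$. The first simplex is contractible. By Lemma~\ref{susp}, it therefore suffices to show that for every later $B$ the complex
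\[
\K_B=\Delta_B\cap\bigcup_{B'\prec B}\Delta_{B'}
\]
is a cone with apex $B^+$.

Let $F$ be a face of $\K_B$, possibly empty, and choose $B'\prec B$ with $F\in\Delta_{B'}$. Let $t$ be the first index at which $B'$ and $B$ differ, and put $b=B'(t)$. Then
\begin{equation}\label{gap}
b<B(t),\qquad\text{and}\qquad b\geq B(t-1)+s_{t-1}\geq B(t-1)+2\quad\text{if } t>1 .
\end{equation}
Let $C$ be obtained from $B$ by replacing $B(t)$ with $b$. By \eqref{gap}, we have $C\in\Ll$ and $C\prec B$. Since $C\subseteq B\cup B'$, the set $C$ is disjoint from every member of $F$. It is also disjoint from $B^+$, because $B\cap B^+=\emptyset$ and, by \eqref{gap}, $b-1\notin B$. Hence $F\cup\{B^+\}\in\Delta_B\cap\Delta_C\subseteq\K_B$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n$, for both values of $s_k$ together. The subcomplexes
\[
\C=\N(\V,\Ll)\qquad\text{and}\qquad\D=\N(\Ll,\V)
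\]
of $\N(\V,\V)$ are contractible by Lemmas~\ref{contractible} and~\ref{dowker}.

They cover $\N(\V,\V)$. Indeed, let $F$ be a face with common neighbor $B\in\V$, and apply \eqref{facts}. If $n\notin B$, then $B\in\Ll$, so $F\in\C$. If $n\in B$, then no member of $F$ contains $n$, so $F\subseteq\Ll$ and $F\in\D$.

A face lies in both $\C$ and $\D$ exactly when it is contained in $\Ll$ and has a common neighbor in $\Ll$. Thus $\C\cap\D=\N(\Ll,\Ll)$, and Lemma~\ref{susp} gives
\[
\N\left(\KGs\right)\;\simeq\;\Sigma\,\N(\Ll,\Ll)\;=\;\Sigma\,\N\left(KG(n-1,k)_{(s_1,\ldots,s_{k-1},1)-\textit{stab}}\right).
\]
If $n=d+2$, then $\Ll$ has just one member, so $\N(\Ll,\Ll)$ is empty and its suspension is $\mathbb{S}^0$. If $n>d+2$, then $\N(\Ll,\Ll)\simeq\mathbb{S}^{\,n-d-3}$ by the induction hypothesis, and its suspension is homotopy equivalent to $\mathbb{S}^{\,n-d-2}$.
\end{proof}

\begin{remark}
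Nothing about $\V$ was used except \eqref{facts}. So the conclusion of Theorem~\ref{main} holds for the disjointness graph of any family $\V$ of subsets of $[n]$ satisfying \eqref{facts}. This includes every induced subgraph of $KG(n,k)$ lying between the graphs for $s_k=2$ and for $s_k=1$.
\end{remark}

\section{The chromatic number of $\KGs$}\label{color}

\begin{proof}[Proof of Theorem~\ref{chromatic}]
Every vertex $A$ satisfies $A(1)\leq A(k)-d\leq n-d$, and disjoint sets have different minima. So $A\mapsto A(1)$ is a proper coloring with at most $n-d$ colors. For the lower bound we use Lov\'asz's theorem~\cite{Lovasz}: if $\N(G)$ is $r$-connected for some $r\geq-1$, then $\chi(G)\geq r+3$. By Theorem~\ref{main}, it applies with $r=n-d-3$.
\end{proof}

\end{document}
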